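\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\st}{{\triangleright}}
\newcommand{\en}{{\triangleleft}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Laplacian eigenvalue distribution is undecidable]{The distribution of Laplacian eigenvalues of trees is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm can decide whether a given finite union of intervals contains at least half of the Laplacian eigenvalues of every tree on three or more vertices. It is also undecidable whether such a set contains the spectra of infinitely many trees, and whether a linear inequality between eigenvalue counts holds for all trees, even asymptotically.
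\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tree of order $n$ with adjacency matrix $A$ and diagonal degree matrix $D$. By the \emph{eigenvalues} and the \emph{spectrum} of $T$ we mean those of its Laplacian matrix $L=D-A$. For $S\subseteq\R$, let $m_T(S)$ be the number of eigenvalues in $S$, with multiplicity.

Much of what is known about the distribution of these eigenvalues takes the form of inequalities between such counts. For example, every tree with $n\ge2$ satisfies $m_T[0,1)\le m_T[2,n]$ \cite{CJT,HJT} and $m_T[0,2)\ge\lceil n/2\rceil$ \cite{BRT}. Jacobs, Oliveira and Trevisan \cite{JOT} and Sin \cite{Sin} settled a conjecture from \cite{TCDV} by proving that
\[
m_T\left[0,2-\tfrac2n\right)\ge\left\lceil\tfrac n2\right\rceil ,
\]
and this was recently extended to related matrices \cite{BO}. In \cite{JOT} the theorem is presented as a step towards a general understanding of which eigenvalues outnumber which, and of where eigenvalues can cluster.

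The natural question is then \emph{Which sets contain most of the eigenvalues of every tree?} We prove that it has no effective answer.

\begin{theorem}\label{thm:most}
There is no algorithm that, given a finite union $S$ of intervals with rational or quadratic irrational endpoints, decides whether
\[
m_T(S)\ge\left\lceil\tfrac n2\right\rceil\quad\text{for every tree $T$ of order $n\ge3$.}
\]
The same is true if finitely many exceptional trees are allowed.
\end{theorem}

A false statement of this form is refuted by a single tree. Hence the order of the smallest counterexample has no computable bound, and some true statements of this form cannot be proved in ZFC, if ZFC is consistent.

Theorem~\ref{thm:most} comes from the following result, in which only one endpoint varies. A real number is \emph{computable} if some algorithm approximates it to any requested precision.

\begin{theorem}\label{thm:main}
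There are a finite union $K$ of compact intervals with rational endpoints, a rational $t_0$, an integer $C$ and a non-computable real $\alpha>t_0$ with the following properties.
\begin{enumerate}
\item[(a)] If $t<\alpha$, then no tree of order $n\ge2$ has its spectrum in $K\cap[0,t]$, and every tree satisfies
\[
m_T[t_0,t]\le C\,m_T(\R\setminus K).
\]
\item[(b)] If $t>\alpha$, then infinitely many trees have their spectrum in $K\cap[0,t]$. Moreover, for some $c>0$ there are trees of arbitrarily large order $n$ with $m_T[t_0,t]\ge cn$ and $m_T(\R\setminus K)=O(1)$.
\end{enumerate}
\end{theorem}

No algorithm decides whether a given rational exceeds $\alpha$, so we obtain the following.

\begin{corollary}\label{cor:main}
Given intervals $I_1,\dots,I_r$ with rational endpoints and integers $c_1,\dots,c_r$, each of the following questions is undecidable, even when $r$ is bounded by a suitable absolute constant.
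\begin{enumerate}
\item[(a)] Does $\bigcup I_i$ contain the spectrum of some tree of order $n\ge2$?
\item[(b)] Does $\bigcup I_i$ contain the spectra of infinitely many trees?
\item[(c)] Is $\sum c_i\,m_T(I_i)\ge0$ for all trees?
\item[(d)] Is $\sum c_i\,m_T(I_i)\ge-o(n)$ for all trees?
\end{enumerate}
\end{corollary}

The error term in (d) cannot be relaxed to a fixed tolerance $\epsilon n$, because the best asymptotic constant in such an inequality can be approximated to any precision (Proposition~\ref{prop:approx}). Our set $K$ has many components, and we make no claim about a single interval.

Question (b) is the analogue for trees of the gap set problem of Koll\'ar and Sarnak \cite{KS} for cubic graphs (see also \cite{GR}). The closest undecidability results that we know are those of Hatami and Norine \cite{HN} on homomorphism densities of dense graphs, and of Bausch, Cubitt, Lucia and Perez-Garcia \cite{BCLP} on spectral gaps of quantum spin chains. In our setting the matrix is simply the Laplacian of a tree, and all structure has to be enforced by the position of its eigenvalues.

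Our proof makes use of \emph{prototype trees}, which spell out the runs of a counter machine. We build a set $K$ that contains the spectra of the prototype trees of accepting runs, and of no other tree with an edge. Three ingredients have well-known antecedents. Prescribing values by adding up contributions of branches is the method of Salez \cite{Salez}. Shearer \cite{Shearer} encodes a sequence in the spectral radius of a caterpillar. The integer polynomial in Lemma~\ref{lem:small} is Fekete's device \cite{Fekete}, whose theorem is applied to gap sets in \cite{KS}.

Section~\ref{sec:not} fixes notation, and Section~\ref{sec:stra} divides the construction into two statements. The first, proved in Section~\ref{sec:mach}, says that six tridiagonal matrices can check a computation. The second says that trees can carry out these checks. For it, we define the prototype trees and $K$ in Section~\ref{sec:prot}, locate the eigenvalues of these trees in Section~\ref{sec:spec}, and exclude all other trees in Section~\ref{sec:red}. The number $\alpha$ appears in Section~\ref{sec:alpha}, and the proofs of both theorems are completed in Section~\ref{sec:count}.

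\section{Notation}\label{sec:not}

A \emph{generalized tree} is a finite or infinite tree of bounded degree with at most one \emph{half-edge}. A half-edge at $v$ adds $1$ to the degree $D_v$ and does not affect $A$. The spectrum is that of the operator $L$ on $\ell^2$. The word \emph{tree} alone means a finite tree without a half-edge. We write $L_B$ for the principal submatrix of $L$ on a subtree $B$. Recall that $\|A\|\le2\sqrt\Delta$ for a forest of maximum degree $\Delta$.

A \emph{$d$-star} is a vertex, called its center, together with $d\ge0$ adjacent leaves. It is attached to another vertex by an edge at its center, so an attached $0$-star is a leaf. We will use stars of sizes $0=d_0<d_1<\dots<d_k$. Put
\[
\delta(x)=\frac{(x-1)^2}{x},
\]
so that $0<\delta'(x)<1$ for $x>1$. For $i\ge1$ let $\beta_i\in(d_i+1,d_i+2)$ be the solution of $\delta(\beta_i)=d_i$. Its minimal polynomial is $x^2-(d_i+2)x+1$. The principal submatrix of an attached $d_i$-star has no eigenvalues other than $1$, $\beta_i$ and $1/\beta_i$. For $x>1$ define
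\begin{equation}\label{eq:h}
c_i(x)=\frac{d_i}{d_i-\delta(x)},\qquad
h_i(x)=1+\frac{1-1/x}{\delta(x)-d_i}=\frac{x-c_i(x)}{x-1}.
\end{equation}
For $\bn=(n_0,\dots,n_k)\in\R^{k+1}$ let
\[
\langle\bn\rangle=\sum_i n_i,\qquad \ell_x(\bn)=\sum_i n_ih_i(x).
\]

\begin{definition}
A \emph{word system} is a finite digraph without loops or cycles of length two, whose vertices are linearly ordered and are called \emph{symbols}. The largest symbol $\st$ has no entering arc and exactly one leaving arc. Some symbols without leaving arcs are declared \emph{final}. A \emph{word} is a directed walk from $\st$ to a final symbol, together with an \emph{ending} $\circ$ or $*$.

A \emph{type} is a triple $\tau=(\tau_-,\tau_0,\tau_+)$ in which $\tau_0$ is a symbol, $\tau_-$ is an in-neighbor of $\tau_0$ (or $\circ$, if $\tau_0=\st$), and $\tau_+$ is an out-neighbor of $\tau_0$ (or $\circ$ or $*$, if $\tau_0$ is final). We let $s_\tau$ be the number of entries among $\tau_-,\tau_+$ that differ from $\circ$.
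\end{definition}

Each position of a word has a type, read from it and its two neighbors. The first position always has the same type, called the \emph{start type}.

Throughout, $P=10^{10}$. \emph{Weights} on a word system are numbers $p_j(\tau)\in(0,P]$, for $1\le j\le6$ and all types $\tau$. For a word $w$, let $J_j(w)$ be the tridiagonal matrix whose diagonal lists the weights $p_j$ of the successive positions and whose off-diagonal entries are $-1$. We call $w$ \emph{accepted} if $J_1(w),\dots,J_6(w)$ are positive semidefinite.

For a positive rational $x=r/q$ in lowest terms, let $R_x$ be the ring of rationals whose denominators are prime to $rq$, and let $G_x=rR_x$. This is a dense subgroup of $\R$. The weights \emph{fit} the rationals $x_1,\dots,x_6$ if
\[
x_j-s_\tau-p_j(\tau)\in G_{x_j}\quad\text{for all $j$ and $\tau$.}
\]

\section{Strategy and algorithmic tools}\label{sec:stra}

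Our main tool is the algorithm \texttt{Diagonalize} \cite{JT,FHRT}. It eliminates the vertices of a rooted tree from the leaves upward, giving $v$ the value
\[
f(v)=D_v-x-\sum_{u\text{ child of }v}\frac1{f(u)}.
\]
When no division by zero occurs, these values form a diagonal matrix congruent to $L-xI$. We usually stop the elimination early.

Suppose that a generalized tree $T$ consists of a subtree $H$, whose vertices are called \emph{hubs}, with $n_i(v)$ copies of the $d_i$-star attached to each hub $v$. Let $s_v=D_v-\langle\bn(v)\rangle$ count the remaining edges and half-edges at $v$. The center of a $d_i$-star receives a value $f$ with $1-1/f=h_i(x)$. Eliminating all stars therefore leaves at $v$ the value
\begin{equation}\label{eq:F}
\begin{split}
F_v(x)&=s_v-x+\ell_x(\bn(v))\\
&=D_v+1-x+\frac{D_v+1-x-s_v-\sum_in_i(v)c_i(x)}{x-1}.
\end{split}
\end{equation}
In other words, the Schur complement of $L-xI$ on $H$ is
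\[
M(x)=\diag(F_v(x))-A_H .
\]

\begin{lemma}\label{lem:schur}
A number $x>1$ different from $\beta_1,\dots,\beta_k$ lies outside the spectrum of $T$ if and only if $M(x)$ is invertible. At such numbers $h_i'(x)<0$ and $F_v'(x)<0$, whether or not $M(x)$ is invertible.
\end{lemma}

\begin{proof}
The eliminated blocks $L_B-xI$ are invertible, which gives the first claim. For the second, $1-h_i(x)$ is a diagonal entry of $(L_B-xI)^{-1}$, whose derivative is positive definite.
\end{proof}

We will often use the fact that a continuous family of invertible self-adjoint operators on an interval, if definite at one point, is definite throughout.

A \emph{two-counter machine} has finitely many states and instructions. An instruction leads from one state to another, may require each counter to be zero or positive, and changes each counter by $-1$, $0$ or $1$. Counters are never negative. The machine may be nondeterministic, but we assume that exactly one instruction leaves the initial state. An \emph{accepting run} leads from the initial state to a different, final state, and begins and ends with both counters zero.

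The construction consists of the next two statements.

\begin{proposition}\label{prop:mach}
For every two-counter machine there is a word system with the following property. For any positive rationals $x_1,\dots,x_6$ there are weights that fit them and for which the accepted words are exactly the codes of the accepting runs, with either ending.
\end{proposition}

Given nonnegative integer vectors $\bn^\tau$, the \emph{prototype tree} $T_w$ of a word $w$ is a path of hubs, one for each position of $w$, in which a hub of type $\tau$ carries $n_i^\tau$ copies of the $d_i$-star. If the ending is $*$, the last hub also carries a half-edge. We call the one-vertex tree, and the $d_i$-stars with a half-edge at the center, \emph{exceptional}.

\begin{theorem}\label{thm:real}
For every word system there are positive rationals $x_1,\dots,x_6$ with the following property. For any weights that fit them, there are star sizes $d_i$, vectors $\bn^\tau$ and a finite union $K$ of compact rational intervals such that a finite, non-exceptional generalized tree has its spectrum in $K$ if and only if it is $T_w$ for an accepted word $w$.
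\end{theorem}

\section{Counter machines}\label{sec:mach}

In this section we prove Proposition~\ref{prop:mach}. Represent each instruction $\iota$ by three characters $\iota\,\iota'\iota''$. The \emph{code} of a run with instructions $\iota_1,\dots,\iota_m$ and successive counter values $(a_l,b_l)$ is
\[
\st\,X_0\,\iota_1\iota_1'\iota_1''\,X_1\cdots\iota_m\iota_m'\iota_m''\,X_m\,\en,
\qquad X_l=\sA^{a_l}\sB^{b_l}.
\]
Call any string of this shape \emph{well formed} if $X_0$ and $X_m$ are empty, the instructions lead from the initial to the final state, and each $(a_{l-1},b_{l-1})$ meets the requirements of $\iota_l$. If $\iota_l$ prescribes the change $(\Delta_a,\Delta_b)$, its \emph{error} is
\[
(e_a,e_b)=(a_l-a_{l-1}-\Delta_a,\;b_l-b_{l-1}-\Delta_b).
\]
The codes of accepting runs are the well-formed strings in which all errors vanish.

Well-formed strings are recognized by a deterministic finite automaton. Label each character with the state of the automaton after reading it, its position modulo $3$, and the parity of the number of instructions begun so far. The symbols of our word system are the labelled characters that occur in well-formed strings. The arcs are the consecutive pairs that occur, and the final symbols are the labelled copies of $\en$. Any order with $\st$ largest may be used. The words are then the well-formed strings, with either ending.

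The \emph{$l$-th segment} of a word runs from the character just before $X_{l-1}$ to the character just after $X_l$. Segments whose indices have the same parity are disjoint and not adjacent. Each of the six matrices performs one of three tests on the segments of one parity. Fix a parity and a test, and let $x=r/q$ be the corresponding $x_j$.

Choose $g_\sA,g_\sB$ with $1/g_\sA,1/g_\sB\in x-1+G_x$. Both lie in $[100,101]$, except that $g_\sA\in[1000,1001]$ in test~1 and $g_\sB\in[1000,1001]$ in test~2. For each instruction choose $u\in-1+qG_x$ such that
\[
\zeta=g_\sA^{\Delta_a}g_\sB^{\Delta_b+1}/u\in[0.99,1.01].
\]
Define a positive vector $\psi$ on the $l$-th segment, up to a scalar, by two rules. First, $\psi(\iota_l')=u\,\psi(\iota_l)$. Second, as we move from either end towards the pair $\iota_l\iota'_l$, the value is multiplied by $g_\sA$ on leaving an $\sA$ and by $g_\sB$ on leaving any other character. Then
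\begin{equation}\label{eq:ratio}
\psi_{\rm first}/\psi_{\rm last}=\zeta\,g_\sA^{e_a}g_\sB^{e_b}.
\end{equation}

In tests 1 and 2, call the first position of the segment \emph{weak} and the last \emph{strong}. In test 3, exchange these names. Give position $i$ of a segment of the chosen parity the weight
\[
\kappa_i+(\psi_{i-1}+\psi_{i+1})/\psi_i ,
\]
where terms outside the segment are omitted. Here $\kappa_i=0$ in the interior, $\kappa_i\in[-1.1,-0.9]$ at the weak end, and $\kappa_i\in[3.9,4.1]$ at the strong end. Positions outside these segments get weights in $[20,21]$. The role of a position can be read from its type, so the weights can be chosen to depend only on the type. They lie in $(0,P]$.

By density, the weights of end positions and outside positions can be chosen to fit $x$. For the interior positions, write $1/g=x-1+ry$ with $y\in R_x$, where $g\in\{g_\sA,g_\sB\}$. Then
\[
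g+1=\frac{r+rqy}{r-q+rqy}\in G_x,
\]
since the denominator is a unit of $R_x$. Likewise $u^{\pm1}\in-1+G_x$. An interior weight is the sum of some $1/g$ and one of $g_\sA,g_\sB,u,1/u$. It therefore lies in $x-2+G_x$, as required.

For a vector $\phi_i=\psi_if_i$ supported on one segment, the quadratic form of the tridiagonal matrix equals
\begin{equation}\label{eq:form}
\sum_i\psi_i\psi_{i+1}(f_i-f_{i+1})^2+\kappa_{\rm weak}\phi_{\rm weak}^2+\kappa_{\rm strong}\phi_{\rm strong}^2 .
\end{equation}

Suppose that a word is accepted. Taking $f\equiv1$ gives $\psi_{\rm weak}/\psi_{\rm strong}\le\sqrt{4.1/0.9}$. By \eqref{eq:ratio}, the number $g_\sA^{e_a}g_\sB^{e_b}$ is less than $3$ in tests 1 and 2, and greater than $1/3$ in test~3. Taking $g_\sA=g_\sB$ in test~3, as we may, we get $e_a+e_b\ge0$. If $e_a\ge1$, then in test~1
\[
g_\sA^{e_a}g_\sB^{e_b}\ge(g_\sA/g_\sB)^{e_a}>9,
\]
a contradiction. Similarly test~2 excludes $e_b\ge1$. Hence all errors vanish.

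Conversely, suppose that all errors vanish, and let $\phi$ be any vector. For an edge joining an end $i$ of a segment to an outside position $o$, use $2|\phi_i\phi_o|\le0.1\phi_i^2+10\phi_o^2$. For two adjacent outside positions use $2|\phi_o\phi_{o'}|\le\phi_o^2+\phi_{o'}^2$. The outside weights absorb the terms at outside positions. It remains to show that \eqref{eq:form} is nonnegative when both values of $\kappa$ are lowered by $0.1$.

Scale $\psi$ so that its smaller end value is $1$. Then $\psi_{\rm weak}^2\le1.03$, and
\[
\sum_i\frac1{\psi_i\psi_{i+1}}\le2(10^{-2}+10^{-6}+\cdots)+10^{-4}<\frac1{30}.
\]
By the Cauchy--Schwarz inequality, the modified form is at least
\[
30(f_{\rm weak}-f_{\rm strong})^2-1.3f_{\rm weak}^2+3.8f_{\rm strong}^2 .
\]
This is nonnegative because $f_{\rm weak}^2\le2(f_{\rm weak}-f_{\rm strong})^2+2f_{\rm strong}^2$. Proposition~\ref{prop:mach} follows.

\section{Prototype trees}\label{sec:prot}

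We now fix a word system and make the choices needed for Theorem~\ref{thm:real}. A hub of type $\tau$ will have degree close to $\theta_\tau N$, where $N$ is large and is chosen last. We begin with the ratios $\theta_\tau$, which let a hub recognize its neighbors.

A \emph{neighborhood} for $\tau$ is a pair $(U,e)$, where $U$ is a set of types other than $\tau$ and $e\in\{0,1\}$. It is \emph{correct} if the middle entries of the members of $U$ are exactly the symbols among $\tau_-,\tau_+$, each occurring once, and $e=1$ precisely when $\tau_+=*$. Put
\[
\Omega_\tau(U,e)=\sum_{\sigma\in U}\frac{\theta_\sigma}{\theta_\tau-\theta_\sigma}-e .
\]

\begin{lemma}\label{lem:theta}
There are distinct $\theta_\tau\in(1,2)$, rationals $\omega_\tau$ and a rational $\gamma\in(0,\frac12)$ such that $|\Omega_\tau(U,e)-\omega_\tau|$ is less than $\gamma/2$ for correct neighborhoods and greater than $2\gamma$ for all others. Moreover, $\theta_\tau$ is largest at the start type, and it increases with the symbol $\tau_+$ when $\tau_-$ and $\tau_0$ are fixed.
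\end{lemma}

\begin{proof}
Take algebraically independent reals $a_c\in(1,2)$, indexed by symbols, and $b_\tau$, indexed by types. Let $a_c$ increase with $c$, and let $b_\tau$ increase with $\tau_+$. Put $\theta_\tau=a_{\tau_0}+yb_\tau$ and let $y\to0^+$.

If $U$ has members $\sigma$ with $\sigma_0=\tau_0$, then $|\Omega_\tau|\to\infty$, since the sum of $1/(b_\tau-b_\sigma)$ over these members is nonzero. Otherwise
\[
\Omega_\tau(U,e)\to\sum_{\sigma\in U}\frac{a_{\sigma_0}}{a_{\tau_0}-a_{\sigma_0}}-e.
\]
The numbers $1$ and $a_c/(a_{\tau_0}-a_c)$, for $c\ne\tau_0$, are linearly independent over $\Q$. So the correct neighborhoods have a common limit, which no other neighborhood has. Choose $\gamma$ small, then $\omega_\tau$ within $\gamma/4$ of that limit, and then $y$ small.
\end{proof}

Let $C_0=10+\max|\Omega_\tau(U,e)-\omega_\tau|$, the maximum being over all types and neighborhoods, and let $\varepsilon=1/(4P)$. Choose an infinite sequence of integers $d_1,d_2,\dots$ that meets every residue class modulo every positive integer and satisfies
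\[
d_{i+1}\ge4d_i,\qquad d_i\ge2^{i+1}C_0/\varepsilon .
\]
Call $x_j>1$ \emph{admissible} if $\varepsilon_j=d_j-\delta(x_j)$ lies in $(2^{-j-1}\varepsilon,2^{-j}\varepsilon)$. In that case $d_j+1<x_j<\beta_j$, and
\begin{equation}\label{eq:c}
\varepsilon_jd_j>C_0,\qquad c_j(x_j)=d_j/\varepsilon_j,\qquad |c_i(x_j)|\le2\quad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:matrix}
Let $x_1,\dots,x_k$ be admissible.
\begin{enumerate}
\item[(a)] The forms $\langle\cdot\rangle,\ell_{x_1},\dots,\ell_{x_k}$ on $\R^{k+1}$ are linearly independent. If $\bn\ne0$ is an integer vector with $\langle\bn\rangle=0$, then $|\ell_{x_j}(\bn)|\ge4P-1$ for some $j$.
\item[(b)] The vector $\rho$ with $\langle\rho\rangle=1$ and $\ell_{x_j}(\rho)=0$ for all $j$ is positive, and $\rho_j\ge\varepsilon_j$ for $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\bn\ne0$ be real with $\langle\bn\rangle=0$, and let $J=\{i\ge1:n_i\ne0\}$, which is not empty. By \eqref{eq:h},
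\[
\ell_{x_j}(\bn)=-\sum_{i\in J}\frac{c_i(x_j)}{x_j-1}\,n_i .
\]
The diagonal coefficients $c_j(x_j)/(x_j-1)$ are at least $4P$. For fixed $i$, the other coefficients have total modulus at most $\sum_j2/d_j\le1$. Hence $\sum_{j\in J}|\ell_{x_j}(\bn)|\ge(4P-1)\sum_{i\in J}|n_i|$, and both claims follow.

(b) The equations read
\[
\rho_j=\frac{\varepsilon_j}{d_j}\Bigl(x_j-\sum_{i\ne0,j}c_i(x_j)\rho_i\Bigr),\qquad 1\le j\le k.
\]
By \eqref{eq:c} the right side maps the box $\prod[\varepsilon_j,2\varepsilon_j]$ to itself, so it has a fixed point there. Finally $\rho_0\ge1-2\varepsilon>0$.
\end{proof}

Quotients of large primes are dense in $(0,\infty)$. We may therefore fix admissible rationals $x_j=r_j/q_j$, $1\le j\le6$, in lowest terms, with the six products $r_jq_j$ pairwise coprime. These are the numbers in Theorem~\ref{thm:real}.

\begin{lemma}\label{lem:arith}
The group $G\subseteq\Q^6$ generated by the vectors $\mathbf h_i=(h_i(x_1),\dots,h_i(x_6))$, $i\ge0$, contains $G_{x_1}\times\dots\times G_{x_6}$.
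\end{lemma}

\begin{proof}
It suffices to prove the inclusion after localizing at an arbitrary prime $\pi$. Let $\Z_{(\pi)}$ be the ring of rationals with denominator prime to $\pi$, let $G'$ be the $\Z_{(\pi)}$-span of $G$, and let $\mathbf e_j$ be the unit vectors. By Lemma~\ref{lem:matrix}(a), $G$ has rank $6$. So $G'\supseteq\pi^a\Z_{(\pi)}^6$ for some $a$.

Suppose that $\pi\nmid r_jq_j$. Then $\delta(x_j)\in\Z_{(\pi)}$, so a subsequence of the $d_i$ converges $\pi$-adically to $\delta(x_j)$. The six numbers $\delta(x_1),\dots,\delta(x_6)$ are distinct. By \eqref{eq:h}, along this subsequence the valuation of the $j$-th entry of $\mathbf h_i$ tends to $-\infty$, while the valuations of the other entries are bounded below. After multiplying by a fixed power of $\pi$, we can remove the other entries by subtracting elements of $\pi^a\Z_{(\pi)}^6$. Thus $\Q\mathbf e_j\subseteq G'$.

At most one index $j$ has $\pi\mid r_jq_j$. For that index, clearing the other entries of $\mathbf h_0$ shows that $\frac{r_j}{r_j-q_j}\mathbf e_j\in G'$. Since $\pi\nmid r_j-q_j$ and $R_{x_j}\subseteq\Z_{(\pi)}$, we get $G_{x_j}\mathbf e_j\subseteq G'$.
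\end{proof}

Now fix weights that fit $x_1,\dots,x_6$.

\begin{lemma}\label{lem:cells}
There are $k\ge7$, admissible rationals $x_7,\dots,x_k$, and numbers $p_j(\tau)\in(3,4)$ for $7\le j\le k$, with the following property. For every large $N$ there are positive integer vectors $\bn^\tau=\theta_\tau N\rho+O(1)$ such that
\begin{equation}\label{eq:exact}
s_\tau-x_j+\ell_{x_j}(\bn^\tau)=-p_j(\tau),\qquad 1\le j\le k .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arith}, for some $k\ge7$ there are vectors $\bn^\tau\in\Z^{k+1}$ satisfying \eqref{eq:exact} for $j\le6$. Let $V\subseteq\R^{k+1}$ be the rational subspace on which $\ell_{x_1},\dots,\ell_{x_6}$ vanish, and let $\Lambda=V\cap\Z^{k+1}$.

Start with any admissible $x_7,\dots,x_k$ and the corresponding $\rho\in V$. Since $\rho$ is positive and $h_i'<0$, each $x_j$ is a simple zero of $x\mapsto\ell_x(\rho)$. We can therefore move $\rho$ slightly within $V$, and let $x_7,\dots,x_k$ follow as zeros, so that $\rho$ lies in no proper rational subspace of $V$. By Kronecker's theorem, $\Lambda+\R\rho$ is then dense in $V$. The map $(\ell_{x_7},\dots,\ell_{x_k})\colon V\to\R^{k-6}$ is onto and vanishes at $\rho$, so the image of $\Lambda$ is dense. Adding an element of $\Lambda$ to each $\bn^\tau$, we put the left side of \eqref{eq:exact} in $(-4,-3)$ for all $j\ge7$.

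These conditions are open, so we can move $x_7,\dots,x_k$ to rationals. Define $p_j(\tau)$ for $j\ge7$ by \eqref{eq:exact}. The new $\rho$ is rational and positive. Adding to $\bn^\tau$ a suitable integer vector of $\R\rho$ preserves \eqref{eq:exact} and gives the required size.
\end{proof}

From here on, $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ and are uniform over all trees and vertices considered. For operators they refer to the norm. Let
\[
D_\tau=s_\tau+\langle\bn^\tau\rangle=\theta_\tau N+O(1),\qquad
\mu=\sum_i\rho_id_i,\qquad
\nu_j=-\sum_i\rho_ih_i'(x_j)>0,
\]
and put
\[
y_j=x_j-\frac{P+3}{\nu_jN},\qquad
z_\tau=D_\tau+1+\frac{\mu+\omega_\tau}{D_\tau},\qquad
I_\tau=\Bigl[z_\tau-\frac\gamma{D_\tau},\,z_\tau+\frac\gamma{D_\tau}\Bigr].
\]
Choose rationals $\beta_j^-<\beta_j<\beta_j^+$ within $N^{-2}$ of $\beta_j$. The set in Theorem~\ref{thm:real} is
\[
K=[0,1]\cup\bigcup_{j=1}^k\bigl([y_j,x_j]\cup[\beta_j^-,\beta_j^+]\bigr)\cup\bigcup_\tau I_\tau ,
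\]
for a sufficiently large $N$. By the choice of $y_j$, every hub with $\bn(v)=\theta_\tau N\rho+O(1)$ satisfies
\begin{equation}\label{eq:slope}
F_v(y_j)-F_v(x_j)=(P+3)\theta_\tau+o(1).
\end{equation}

\section{The spectrum of a prototype tree}\label{sec:spec}

We first locate the large eigenvalues, for a wider class of trees. Call a generalized tree \emph{standard} if it consists of hubs and stars as in Section~\ref{sec:stra}, and each hub $v$ has degree $D_\tau+O(1)$ for some $\tau$, which we call the type of $v$. Put $\mu_v=\sum_in_i(v)d_i/D_v$.

A standard tree is \emph{separated} if hubs at distance one or two have different types. In that case the types of the hubs adjacent to $v$, and the number of half-edges at $v$, form a neighborhood $(U_v,e_v)$ for its type $\tau$. We set
\[
E_v=\mu_v-\mu+\Omega_\tau(U_v,e_v)-\omega_\tau .
\]
Let $\eta=\frac13\min_{\sigma\ne\tau}|\theta_\sigma-\theta_\tau|$ and $W_\tau=[(\theta_\tau-\eta)N,(\theta_\tau+\eta)N]$. Then $K\cap W_\tau=I_\tau$.

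\begin{lemma}\label{lem:top}
Let $T$ be standard.
\begin{enumerate}
\item[(a)] Suppose that its spectrum avoids every $W_\tau\setminus I_\tau$. Then $T$ is separated, every hub of type $\tau$ has degree $D_\tau$, and $|E_v|\le\gamma+o(1)$ for all hubs.
\item[(b)] Suppose that $T$ is separated, every hub of type $\tau$ has degree $D_\tau$, and $|E_v|\le\gamma/2+o(1)$ for all hubs. Then its spectrum avoids every $W_\tau\setminus I_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau$, let $V$ be the set of hubs of type $\tau$, and let $Y$ be the set of other hubs. For $x\in W_\tau$, \eqref{eq:F} gives $F_v(x)=D_v-x+O(1)$ and $F_v'(x)=-1+O(1/N)$. Also $\|A_H\|=O(\sqrt N)$. Hence
\begin{equation}\label{eq:inv}
M_{YY}(x)^{-1}=\diag\Bigl(\frac1{D_w-x}\Bigr)+O(N^{-3/2}).
\end{equation}
So $x$ is outside the spectrum if and only if
\[
Z(x)=M_{VV}(x)-A_{VY}M_{YY}(x)^{-1}A_{YV}
\]
is invertible. The same estimates give
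\begin{equation}\label{eq:Z}
Z(x)=(D_\tau-x)I+O(\sqrt N),\qquad Z'(x)=-I+O(1/N).
\end{equation}

If $T$ is separated, then $s_v=O(1)$ and $\|A_H\|=O(1)$, so the error in \eqref{eq:inv} improves to $O(N^{-2})$. In that case
\[
Z(z_\tau)=\diag\Bigl(F_v(z_\tau)+\sum_{w\in H,\,w\sim v}\frac1{z_\tau-D_w}\Bigr)+O(N^{-2}).
\]
The diagonal entry at $v$ is $D_v-D_\tau+O(1/N)$. Moreover $-\sum_in_i(v)c_i(z_\tau)=\mu_v+O(1/N)$. If $D_v=D_\tau$, then by \eqref{eq:F} the entry multiplied by $D_\tau$ is
\[
-\mu-\omega_\tau+\mu_v-s_v+\sum_{\sigma\in U_v}\frac{\theta_\tau}{\theta_\tau-\theta_\sigma}+o(1)=E_v+o(1),
\]
where we used $s_v=|U_v|+e_v$. Thus, for a separated tree with exact degrees,
\begin{equation}\label{eq:E}
D_\tau Z(z_\tau)=\diag(E_v)+o(1).
\end{equation}
Part (b) follows from \eqref{eq:Z} and \eqref{eq:E}, which make $Z$ positive definite to the left of $I_\tau$ and negative definite to the right.

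Now assume the hypothesis of (a). By \eqref{eq:Z}, $Z$ is positive definite at the left end of $W_\tau$ and negative definite at the right end. It stays so until $x$ reaches $I_\tau$. The estimate for $Z'$ then yields
\begin{equation}\label{eq:norm}
\|Z(z_\tau)\|\le(\gamma+o(1))/D_\tau .
\end{equation}
Since $H$ is a tree, the entry of $Z(z_\tau)$ at two adjacent hubs of $V$ would be exactly $-1$. The entry at two hubs of $V$ with a common neighbor $w\in Y$ would be $-(M_{YY}^{-1})_{ww}$, of modulus at least $(1-o(1))/N$ by \eqref{eq:inv}. Both contradict \eqref{eq:norm}, as $\gamma<\frac12$. This holds for every $\tau$, so $T$ is separated. The diagonal entries now show that $D_v=D_\tau$, and \eqref{eq:E} gives the bound on $E_v$.
\end{proof}

\begin{proposition}\label{prop:if}
If $w$ is accepted, then the spectrum of $T_w$ lies in $K$.
\end{proposition}

\begin{proof}
Here $H$ is a path, so $M(x)$ is invertible whenever $|F_v(x)|>2$ for all hubs. By \eqref{eq:exact} and \eqref{eq:slope}, $F_v(y_j)>2$. Since $F_v$ decreases between its poles, there is no eigenvalue in $(1,y_1]$, or in $(\beta_{j-1},y_j]$ for $j\ge2$.

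For $j\le6$, changing the sign of alternate coordinates turns $-M(x_j)$ into $J_j(w)$. For $j\ge7$, the matrix $-M(x_j)$ is diagonally dominant with positive diagonal. In both cases $M(x_j)$ is negative semidefinite, so $M(x)$ is negative definite on $(x_j,\beta_j)$.

If $x>\beta_k$ lies in no $W_\tau$, then $|F_v(x)|>2$. Indeed $F_v(x)=D_v-x+O(1)$ for $x\ge N/2$, and $F_v$ decreases on $(\beta_k,\infty)$. Finally, $T_w$ is separated, its neighborhoods are correct, and $\mu_v=\mu+o(1)$. So Lemma~\ref{lem:top}(b) applies.
\end{proof}

\section{Reduction to prototype trees}\label{sec:red}

In this section $T$ is any generalized tree, finite or infinite, whose spectrum lies in $K$. We treat its vertices of small degree first and its hubs afterwards.

\begin{lemma}\label{lem:small}
$T$ is exceptional or standard.
\end{lemma}

\begin{proof}
All degrees are at most $\max K=O(N)$. If $(a,b)$ is disjoint from $K$, then $(L-aI)(L-bI)$ is positive semidefinite. Its diagonal entry at $v$ gives $(D_v-a)(b-D_v)\le D_v$. The gaps of $K$ above $\beta_k^+$ have length at least $\eta N$, so every degree is $O(1)$ or $D_\tau+O(1)$. Call the vertices of the second kind hubs, and let $B$ be a component of the forest left by deleting them.

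We claim that the spectrum of $L_B$ lies within $O(N^{-1/2})$ of $K$. A hub $v$ adjacent to $B$ has a unique neighbor $u_v$ in $B$. Extend $\phi\in\ell^2(B)$ to a vector $\mathcal E\phi$ by giving each such $v$ the value $\phi(u_v)/D_v$, and all remaining vertices the value $0$. With $\mathbf e_v$ denoting unit vectors,
\[
L\mathcal E\phi-\mathcal EL_B\phi=-\sum_v\frac1{D_v}\Bigl((L_B\phi)(u_v)\,\mathbf e_v+\phi(u_v)\sum_{u\sim v}\mathbf e_u\Bigr).
\]
Each vertex of $T$ is adjacent to $O(1)$ of these hubs, and $\|L_B\|=O(1)$. So the right side has norm $O(N^{-1/2})\|\phi\|$. Since $\|\mathcal E\phi\|\ge\|\phi\|$, the claim follows by taking approximate eigenvectors of $L_B$.

Thus the spectrum of $L_B$ lies within $o(1)$ of $K_0=[0,1]\cup\{x_j,\beta_j:1\le j\le k\}$. Write $x_j=r_j/q_j$ for all $j$, and consider
\[
\Pi(x)=\bigl(x(x-1)\bigr)^m\prod_{j=1}^k(q_jx-r_j)\bigl(x^2-(d_j+2)x+1\bigr).
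\]
Fix $m\ge1$, independently of $N$, so that $|\Pi|\le\frac12$ on $K_0$. For large $N$ the integer matrix $\Pi(L_B)$ has norm less than $1$, and hence is zero. Its entry at two vertices at distance $\deg\Pi$ would be nonzero, so $B$ is finite.

The eigenvalues of $L_B$ are algebraic integers and roots of $\Pi$. No $x_j$ is an integer, so they lie among $0,1,\beta_j^{\pm1}$. The conjugates $\beta_j$ and $1/\beta_j$ have equal multiplicities. In particular, the product of the nonzero eigenvalues is $1$.

Let $b$ be the number of edges and half-edges leaving $B$. If $b=0$, the matrix-tree theorem says that this product is $|B|$, so $T$ is a single vertex. Otherwise $\det L_B$ counts the spanning trees of the multigraph in which these $b$ edges all end at one new vertex. There are at least $b$ of these, so $b=1$.

Let $o\in B$ be the end of the leaving edge. The diagonal entry of $L_B^{-1}$ at $u$ is the effective resistance from $u$ to the new vertex, namely $1+\operatorname{dist}(o,u)$. The spectrum of $L_B$ is invariant under inversion, so
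\[
2|B|-1=\operatorname{tr}L_B=\operatorname{tr}L_B^{-1}=\sum_{u\in B}\bigl(1+\operatorname{dist}(o,u)\bigr).
\]
Hence every other vertex of $B$ is adjacent to $o$. So $B$ is a $d$-star with center $o$, and its eigenvalues show that $d\in\{d_0,\dots,d_k\}$. If the leaving edge is the half-edge, then $T=B$ is exceptional. Otherwise every component $B$ is a star attached to a hub, and the hubs form a subtree.
\end{proof}

\begin{proposition}\label{prop:onlyif}
Suppose that $T$ is not exceptional. Then every hub $v$ of type $\tau$ has degree $D_\tau$, has a correct neighborhood, and satisfies $\bn(v)=\bn^\tau$. If $T$ is finite, then $T=T_w$ for an accepted word $w$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:small} and~\ref{lem:top}(a), $T$ is separated and $D_v=D_\tau$. In particular $s_v=O(1)$ and $\|A_H\|=O(1)$. The bound on $E_v$ gives
\begin{equation}\label{eq:lower}
\mu_v\ge\mu-C_0+9 .
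\end{equation}

We first show that $n_i(v)\ge1$ for all $i\ge1$. Let $x>1$ satisfy $\delta(x)=d_j-2$. This point lies in the gap of $K$ that ends at $y_j$. By \eqref{eq:h}, all $h_i(x)\ge\frac12$, so $M(x)$ is positive definite. It stays so throughout the gap, and therefore
\begin{equation}\label{eq:left}
F_v(y_j)\ge0 .
\end{equation}
Since $F_v'=O(N)$ on $[y_j,x_j]$, we get $F_v(x_j)\ge-O(1)$. By \eqref{eq:h} and \eqref{eq:c}, this implies $n_j(v)d_j/\varepsilon_j\le(x_j+2)D_v+O(1)$. Using $x_j<d_j+2$ and Lemma~\ref{lem:matrix}(b), we obtain
\[
n_j(v)d_j/D_v\le\rho_jd_j+4\varepsilon_j+o(1).
\]
If $n_i(v)=0$ for some $i\ge1$, summing over $j\ne i$ gives
\[
\mu_v\le\mu-\rho_id_i+1<\mu-C_0+1,
\]
contrary to \eqref{eq:lower}.

Now $c_j(\beta_j^-)\ge d_jN^2$, while the other terms of $F_v(\beta_j^-)$ are $O(N)$. As $n_j(v)\ge1$ for every hub, $M(\beta_j^-)$ is negative definite. It stays so on the gap $(x_j,\beta_j^-)$, and hence
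\begin{equation}\label{eq:right}
M(x_j)\text{ is negative semidefinite.}
\end{equation}

It follows that $F_v(x_j)=O(1)$ for all $j$. By the independence in Lemma~\ref{lem:matrix}(a), $\bn(v)=\theta_\tau N\rho+O(1)$, and so $\mu_v=\mu+o(1)$. The bound on $E_v$ and Lemma~\ref{lem:theta} now show that the neighborhood of $v$ is correct. Thus $s_v=s_\tau$ and $\langle\bn(v)-\bn^\tau\rangle=0$.

By \eqref{eq:slope}, \eqref{eq:left} and \eqref{eq:right}, we have $-2P-6\le F_v(x_j)\le0$. Comparing with \eqref{eq:exact} gives
\[
|\ell_{x_j}(\bn(v)-\bn^\tau)|\le2P+6<4P-1
\]
for every $j$. So $\bn(v)=\bn^\tau$ by Lemma~\ref{lem:matrix}(a).

Suppose that $\tau_+$ is a symbol, and let $\sigma$ be the type of the neighbor of $v$ with $\sigma_0=\tau_+$. Correctness gives $\tau_0\in\{\sigma_-,\sigma_+\}$. There are no cycles of length two, so $\sigma_-=\tau_0$. The same argument applies on the other side of $v$. Hence the hubs form a path that spells a directed walk. If $T$ is finite, this walk and its ending form a word $w$ with $T=T_w$, and $w$ is accepted by \eqref{eq:right}.
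\end{proof}

Propositions~\ref{prop:if} and~\ref{prop:onlyif} prove Theorem~\ref{thm:real}.

\section{A non-computable threshold}\label{sec:alpha}

Let $\theta$ be the value of $\theta_\tau$ at the start type, let $t_0$ be the left endpoint of the corresponding $I_\tau$, and put $\Delta_0=(\theta-\eta)N$.

A \emph{prefix} is a nonempty initial part $\tau^1,\dots,\tau^m$ of the sequence of types of a word. Its tree consists of the first $m$ hubs of the prototype tree and their stars. The edge to the next hub, if there is one, becomes a half-edge.

\begin{lemma}\label{lem:order}
The tree of a prefix has exactly one eigenvalue in $[\Delta_0,\infty)$, which we call its radius. If two prefixes first differ at a position where their types are $\tau$ and $\sigma$, and $\theta_\tau<\theta_\sigma$, then the first prefix has the smaller radius.
\end{lemma}

\begin{proof}
Run \texttt{Diagonalize} at $x\ge\Delta_0$, with the first hub as root. All vertices of stars receive negative values. The hubs receive $f_m=F_m(x)$ and $f_i=F_i(x)-1/f_{i+1}$. By induction, $f_i=D_{\tau^i}-x+O(1)$, this value is at most $-\eta N$ for $i\ge2$, and it decreases strictly in $x$. So the only eigenvalue in $[\Delta_0,\infty)$ is the zero of $f_1$.

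At the first position where the prefixes differ, the first one has the smaller value of $f_i$. The map $f\mapsto F-1/f$ is increasing for $f<0$, so the first prefix also has the smaller $f_1$, and thus the smaller zero.
\end{proof}

Let $\mathcal H$ be a recursively enumerable, non-recursive set of positive integers. Following Specker \cite{Specker}, put
\[
\xi=1-\sum_{i\in\mathcal H}4^{-i}.
\]
Then $\xi$ is not computable, but the rationals greater than $\xi$ can be enumerated. For a binary string $b$, let $\bar b$ be the dyadic rational with binary expansion $0.b1$.

Consider a program that repeatedly chooses one of \emph{zero}, \emph{stop} and \emph{one}, recording a binary string $b$ until it chooses \emph{stop}. It then enumerates $\mathcal H$ deterministically, and accepts if it finds that $\bar b>\xi$. Two-counter machines simulate Turing machines step by step \cite[Chapter~14]{Minsky}. So there is a two-counter machine whose only nondeterminism is this choice among three instructions, and which has one accepting run for each $b$ with $\bar b>\xi$, and no others.

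Apply Proposition~\ref{prop:mach} and Theorem~\ref{thm:real} to this machine. In doing so, order the symbols so that the labelled first characters of the three instructions satisfy
\[
\text{\emph{zero}}<\text{\emph{stop}}<\text{\emph{one}}.
\]
From now on $N$ and $K$ are fixed.

For any $b$, consider the code of the run that chooses $b$, up to the first character of the \emph{stop} instruction. Let $\lambda_b$ be the radius of the prefix whose last type has this character as its third entry. (For each fixed $b$ this is computed from the vectors $\bn^\tau$; the proof of Lemma~\ref{lem:order} does not require the run to be accepting.) The vectors $\bn^\tau$ are a finite amount of data, so $\lambda_b$ can be computed from $b$ to any precision.

The order of the three choices agrees with the order of the numbers $\bar b$. By Lemmas~\ref{lem:theta} and~\ref{lem:order}, if $\bar b<\bar b'$ then $\lambda_b<\lambda_{b'}$. The inequality remains true if either side is replaced by the radius of the complete accepting run of that string, when there is one, with either ending. Define
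\[
\alpha=\inf\{\lambda_b:\bar b>\xi\}.
\]

\begin{proposition}\label{prop:alpha}
The number $\alpha$ is not computable, and $\alpha>t_0$. For either ending, $\alpha$ is the infimum of the largest eigenvalue of $T_w$ over the accepted words $w$ with that ending, and the infimum is not attained.
\end{proposition}

\begin{proof}
There is no least dyadic rational above $\xi$, so the comparisons above give the second statement. They also show that $\lambda_b>\alpha$ if $\bar b>\xi$. If $\bar b<\xi$, take $\bar b<\bar b'<\xi$ to get $\lambda_b<\lambda_{b'}\le\alpha$. Approximations to $\alpha$ would therefore let us compare every $\bar b$ with $\xi$, and so compute $\xi$. Finally, the radii of accepted words lie in $K\cap[\Delta_0,\infty)$. So $\alpha\ge t_0$, and equality is impossible because $t_0$ is rational.
\end{proof}

\section{Counting eigenvalues}\label{sec:count}

It remains to handle trees with some eigenvalues outside $K$. By interlacing, deleting a row and the corresponding column of a symmetric matrix, or changing one diagonal entry, alters the number of eigenvalues in an interval by at most $2$.

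\begin{lemma}\label{lem:cut}
Let $X$ be a nonempty set of vertices of a tree $T$. In each component of $T-X$, keep one of its edges to $X$ as a half-edge. The total number of eigenvalues of these generalized trees in an interval $I$ differs from $m_T(I)$ by at most $4|X|$.
\end{lemma}

\begin{proof}
Contracting the components gives a tree, so fewer than $|X|$ of the edges between the components and $X$ are not kept. We therefore delete $|X|$ rows and columns and change fewer than $|X|$ diagonal entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements about spectra contained in $K\cap[0,t]$ follow from Theorem~\ref{thm:real} and Proposition~\ref{prop:alpha}, using the ending $\circ$.

Let $t>\alpha$. Take an accepted word $w$ with ending $*$ and radius at most $t$, and join $m$ copies of $T_w$ to a new vertex by their half-edges. By interlacing, the resulting tree has at least $m-2$ eigenvalues in $[t_0,t]$ and a bounded number outside $K$. This proves (b).

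Let $t<\alpha$. In the rest of the proof, implied constants depend only on the fixed construction, and not on $t$ or $T$. Write $\Delta=\max K$ and $f=m_T(\R\setminus K)$. We must show that $m_T[t_0,t]=O(f)$.

At least half of the vertices of degree greater than $\Delta$ form an independent set, whose principal submatrix is diagonal. So there are at most $2f$ such vertices. By Lemma~\ref{lem:cut}, it suffices to prove the bound for finite generalized trees $T$ with degrees at most $\Delta$. If $f=0$, then $T$ is exceptional or is $T_w$ for an accepted word. In both cases $m_T[t_0,t]=0$, in the second by Lemma~\ref{lem:order} and Proposition~\ref{prop:alpha}. Hence it is enough to prove
\begin{equation}\label{eq:goal}
m_T[t_0,\infty)\le1+O(f).
\end{equation}

Call a vertex \emph{regular} if its rooted ball of radius $3$, including any half-edge, occurs in some generalized tree with spectrum in $K$. A \emph{witness} is a finitely supported vector $\phi$ with
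\[
\phi^{\mathsf T}(L-aI)(L-bI)\phi<0
\]
for some component $(a,b)$ of $[0,2\Delta+1)\setminus K$.

There is a constant $R$ such that every irregular vertex has a witness supported within distance $R$ of it. If not, take counterexamples for $R=1,2,\dots$, rooted at the irregular vertices. The degrees are bounded, so along a subsequence the ball of each radius stabilizes. The limit is a generalized tree without witnesses, and so its spectrum lies in $K$. Then the roots are eventually regular, a contradiction.

Witnesses whose supports are at distance at least $3$ are orthogonal for each of the forms above. A family of such witnesses for $(a,b)$ spans a negative definite subspace, so it has at most $m_T(a,b)$ members. Hence a set of irregular vertices at mutual distances greater than $2R+2$ has at most $f$ members. As the degrees are bounded, there are $O(f)$ irregular vertices in all.

By Proposition~\ref{prop:onlyif}, a regular vertex of degree greater than $\Delta_0$ is a hub of the start type. Beginning there, move repeatedly from a regular hub of type $\tau$ to its neighbor with middle symbol $\tau_+$. As in the proof of that proposition, this walk does not backtrack, and it can be retraced from its last edge. If it reaches a final symbol through regular hubs only, then $T$ is a prototype tree and has just one vertex of degree greater than $\Delta_0$. Otherwise it stops at an irregular vertex, and at most $\Delta$ walks stop at any one vertex.

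So at most $1+O(f)$ vertices have degree greater than $\Delta_0$. Deleting their rows and columns leaves a matrix of norm at most $\Delta_0+2\sqrt{\Delta_0}$, which is less than $t_0$ because $N$ is large. Interlacing gives \eqref{eq:goal}.
\end{proof}

For Theorem~\ref{thm:most} we need three known facts about a tree $T$ of order $n\ge2$. The \emph{corona} of a tree is obtained by attaching one new leaf to every vertex.
\begin{enumerate}
\item[(i)] $m_T[0,1)$ is at most the domination number of $T$ \cite{HJT}.
\item[(ii)] The domination number is at most $n/2$, with equality only if $T$ is the corona of a tree \cite{FJKR,PX}.
\item[(iii)] An integer eigenvalue greater than $1$ is simple and divides $n$ \cite{GMS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
The function $\chi(x)=x(2-x)/(1-x)$ is an increasing bijection from $[0,1)$ to $[0,\infty)$. Eliminating the new leaves shows that each eigenvalue $\lambda$ of a tree gives two eigenvalues of its corona, the roots of $x^2-(\lambda+2)x+\lambda$. One is $\chi^{-1}(\lambda)$. The other is at least $2$, and equals $2$ when $\lambda=0$. For rational $t$ put
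\[
Q_t=\chi^{-1}(K\cap[0,t]),\qquad S_t=\R\setminus(Q_t\cup\{2\}).
\]
The endpoints of $S_t$ have degree at most two and are computable from $t$.

A tree $T$ of order $n\ge3$ has $m_T(S_t)<\lceil n/2\rceil$ if and only if
\[
m_T(Q_t)+m_T(\{2\})>n/2 .
\]
By (i) and (ii), the first term is at most $n/2$. By (iii), the inequality therefore holds exactly when $2$ is an eigenvalue, $n$ is even and $m_T(Q_t)=n/2$. By (ii) and the description above, this happens exactly when $T$ is the corona of a tree of order at least $2$ with spectrum in $K\cap[0,t]$.

By Theorem~\ref{thm:main}, there is no such $T$ if $t<\alpha$, and there are infinitely many if $t>\alpha$. An algorithm for either problem in the theorem would thus compute $\alpha$.
\end{proof}

We close by showing that the asymptotic question in Corollary~\ref{cor:main} can be answered up to any positive tolerance.

\begin{proposition}\label{prop:approx}
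Let $\Phi(T)=\sum c_i\,m_T(I_i)$, as in Corollary~\ref{cor:main}. The number
\[
\varphi=\liminf_{n\to\infty}\ \min_{|T|=n}\Phi(T)/n
\]
can be computed to any precision from the $c_i$ and the $I_i$.
\end{proposition}

\begin{proof}
Let $\varphi_m$ be the minimum of $\Phi(B)/|B|$ over the generalized trees $B$ with a half-edge and at most $m$ vertices. Joining many copies of a minimizer to a new vertex gives $\varphi\le\varphi_m$.

In a rooted tree of order $n>m$, repeatedly delete a lowest vertex whose remaining subtree has more than $m$ vertices. This removes at most $n/m$ vertices and leaves components of order at most $m$. Since $|\varphi_m|\le\sum|c_i|$, Lemma~\ref{lem:cut} gives $\varphi\ge\varphi_m-5\sum|c_i|/m$.
\end{proof}

\end{document}
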